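\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Null controllability of heat equations with memory:\\ fixed controls and the sharp density exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the state of a heat equation with memory can be driven to zero by a control that does not move. A fixed region $\omega$ suffices if $|\omega\cap B(x,r)|\ge cr^{n+6}$ for all small balls, and there are open regions of arbitrarily small measure with this property. For memory in the principal part, $n+6$ becomes $n+2$. The kernel may depend on the space variable, and need not be analytic or of convolution type. Both exponents are sharp. For non-degenerate kernels analytic in time, we also give a necessary and sufficient condition for null controllability from an arbitrary measurable space-time region. If the region moves with finite speed, this condition says that every point outside its final position is visited for a uniformly positive time.
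\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Let $\Omega\subset\R^n$ be a bounded domain with $C^2$ boundary and let $T>0$. The subject of this paper is the controlled equation
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\partial_t y-\Delta y+\displaystyle\int_0^t\cM(t,s)y(s)\,ds=b\,u&\text{in }(0,T)\times\Omega,\\[2mm]
y=0&\text{on }(0,T)\times\partial\Omega,\\[1mm]
y(0)=y_0\in L^2(\Omega).
\end{array}\right.
\end{equation}
The control is $u\in U:=L^2(0,T;L^2(\Omega))$. The real function $b\in L^\infty((0,T)\times\Omega)$ describes the actuator, the main example being the characteristic function of a set. We call \eqref{sys} \emph{null controllable at time $T$} if each $y_0$ admits a control with $y(T)=0$.

Throughout, $M\in C^2(\triangle;C^2(\overline\Omega))$ is real-valued, where $\triangle:=\{0\le s\le t\le T\}$, and the memory has one of two forms:
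\begin{itemize}
\item[(L)] lower order memory: $\cM(t,s)f=M(t,s,\cdot)f$. In this case we put $p:=2$.
\item[(P)] memory in the principal part, as in the Coleman--Gurtin model: $\cM(t,s)f=-\dv(M(t,s,\cdot)\nabla f)$. In this case we put $p:=1$.
\end{itemize}

Without memory, every non-empty open set is a control region. With memory, approximate controllability persists for kernels depending only on time \cite{BI,HP}, but null controllability is lost. Negative results for fixed regions were proved by Guerrero and Imanuvilov \cite{GI}, Zhou and Gao \cite{ZG}, and Halanay and Pandolfi \cite{HP}. They are usually summarized by saying that no fixed region other than $\Omega$ works. Positive results have therefore relied either on kernels that decay very fast at the final time \cite{AF,TG}, or on control regions that move and sweep the whole domain \cite{CRZ,CZZ}; see also \cite{JG,LZZ}.

Wang, Zhang and Zuazua \cite{WZZ1} explained the obstruction in case (L) with $M=M(t-s)$ analytic. The flow contains a component $-M(t)\Delta^{-2}y_0$ whose singularities do not move. In \cite{WZZ2} they deduced that a two-sided observability inequality on a measurable set $Q$, away from the initial time, is equivalent to the \emph{moving observation condition}
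\begin{equation}\label{MOC}
\operatorname*{ess\,inf}_{x\in\Omega}\ |\{t:(t,x)\in Q\}|>0 .
\end{equation}
For null controllability they obtained \eqref{MOC} as a sufficient condition. Space-dependent kernels and memory in the principal part are among the open problems of \cite[Section 6]{WZZ1}.

Our purpose is to determine when \eqref{sys} is null controllable. It turns out that \eqref{MOC} is only one of two mechanisms, and that the other one works with fixed controls.

\subsection{Main results}

We use the following notation.
\begin{itemize}
\item $A$ is the Dirichlet Laplacian and $L:=-A$. The norm of $L^2(\Omega)$ is $\|\cdot\|$. For $\sigma\in\R$, $\cH^\sigma$ is the space with norm $\|f\|_\sigma:=\|L^{\sigma/2}f\|$. Thus $\cH^1=H_0^1(\Omega)$ and $\cH^2=H^2(\Omega)\cap H_0^1(\Omega)$.

\item If $b$ does not depend on $t$, its \emph{density at scale $r$} is
\[
\theta_b(r):=\inf\Big\{r^{-n}\int_{B(x,r)}b^2\ :\ B(x,r)\subset\Omega\Big\}.
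\]
Inequalities for $\theta_b(r)$ are understood for some $c>0$ and all small $r$. We say that $b^2$ is \emph{doubling} if $\int_{\Omega\cap B(x,2r)}b^2\le C_b\int_{\Omega\cap B(x,r)}b^2$ for all $x\in\Omega$ and $r>0$.

\item In case (L), $\mu:=-M$. In case (P), $\mu$ is the continuous solution of
\begin{equation}\label{mu}
\mu(t,s,x)+\int_s^tM(t,\rho,x)\mu(\rho,s,x)\,d\rho=-M(t,s,x).
\end{equation}
The time $T$ is \emph{non-degenerate} if $\mu(T,0,x)\ne0$ for all $x\in\overline\Omega$. For example, let $M=a(x)e^{-\lambda(x)(t-s)}$ with $a$ nowhere zero on $\overline\Omega$. Then every $T$ is non-degenerate, since in case (P) one finds $\mu=-ae^{-(a+\lambda)(t-s)}$.

\item For moving controls only, we need the assumption
\begin{itemize}
\item[$(\mathfrak A)$] $M=M(t-s,x)$, and $t\mapsto M(t,\cdot)$ is real analytic from $[0,T]$ to $C^2(\overline\Omega)$.
\end{itemize}
\end{itemize}

The first theorem concerns fixed controls.

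\begin{theorem}\label{T1}
Let $b\in L^\infty(\Omega)$ and $\gamma:=4p-2$, so that $\gamma=6$ in case (L) and $\gamma=2$ in case (P).
\begin{enumerate}
\item[(i)] Suppose that $\theta_b(r)\ge cr^\gamma$. Then, for every $T>0$ and every kernel $M$, each $y_0\in L^2(\Omega)$ can be driven to each $y_1\in\cH^{2p}$ at time $T$. In particular, \eqref{sys} is null controllable.
\item[(ii)] Suppose that \eqref{sys} is null controllable at a non-degenerate time. Then
\[
\theta_b(r)\ge c\Big(\frac r{\log(1/r)}\Big)^\gamma .
\]
If $b^2$ is doubling, then $\theta_b(r)\ge cr^\gamma$, so the condition in (i) is necessary and sufficient.
\item[(iii)] The logarithm in (ii) is optimal. There is a function $b$ for which the conclusion of (i) holds, although $\theta_b(r_j)\le C(r_j/\log(1/r_j))^\gamma$ along a sequence $r_j\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
\begin{enumerate}
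\item[(i)] For each $\varepsilon>0$ there is an open set $\omega\subset\Omega$ with $|\omega|<\varepsilon$ such that \eqref{sys}, with $b=\chi_\omega$, is null controllable at every time and for every kernel, in both cases (L) and (P).
\item[(ii)] Let $b\in C^{2p}(\overline\Omega)$ and let $T$ be non-degenerate. Then \eqref{sys} is null controllable at time $T$ if and only if, at each point of $\overline\Omega$, some derivative of $b$ of order $0,\dots,2p-1$ is nonzero.
\end{enumerate}
\end{corollary}

The next theorem covers general actuators. We write $\cT_b(x):=\int_0^Tb(t,x)^2dt$.

\begin{theorem}\label{T2}
Let $T$ be non-degenerate and $b\in L^\infty((0,T)\times\Omega)$. Assume that $b$ is independent of $t$, or that $(\mathfrak A)$ holds. Then the following are equivalent:
\begin{enumerate}
\item[(i)] System \eqref{sys} is null controllable at time $T$.
\item[(ii)] Each $y_0\in L^2(\Omega)$ can be driven to each $y_1\in\cH^{2p}$ at time $T$.
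\item[(iii)] There is $C>0$ such that, for all $f\in\cH^{2p}$,
\begin{equation}\label{crit}
\|f\|^2\le C\int_\Omega\cT_b\,f^2\,dx+C\int_0^T\big\|b(t)L^pe^{(T-t)A}f\big\|^2dt .
\end{equation}
\end{enumerate}
If $b$ is independent of $t$, then (iii) implies (ii) also when $T$ is degenerate.
\end{theorem}

The kernel does not appear in \eqref{crit}. For the usual moving regions, the criterion has an exact geometric form.

\begin{theorem}\label{T3}
Assume $(\mathfrak A)$ and let $T$ be non-degenerate. Let $b=\chi_Q$, where $Q\subset(0,T)\times\Omega$ is measurable. Suppose that there are a non-empty bounded Lipschitz open set $\omega_T\subset\R^n$ and $V>0$ such that
\begin{equation}\label{speed}
\chi_Q(t,x)=\chi_{\omega_T}(x)\quad\text{whenever }\dist(x,\partial\omega_T)>V(T-t).
\end{equation}
Then \eqref{sys} is null controllable at time $T$ if and only if
\begin{equation}\label{MOC2}
\operatorname*{ess\,inf}_{x\in\Omega\setminus\omega_T}\ |\{t:(t,x)\in Q\}|>0 .
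\end{equation}
\end{theorem}

Finally, for the equation of \cite{WZZ1} we can treat degenerate times and smoother data. Let $M^{*j}$ be the $j$-fold convolution of $M$ on $[0,\infty)$, and put
\[
h_l:=(-1)^l\sum_{j=1}^l\binom lj\frac{d^{l-j}}{dt^{l-j}}M^{*j},\qquad k(T):=\min\{l\ge1:h_l(T)\ne0\}.
\]
By \cite[Theorem 1.1]{WZZ1}, $k(T)$ is finite when $M\not\equiv0$ is real analytic on $[0,\infty)$.

\begin{theorem}\label{T4}
In case (L), let $M=M(t-s)\not\equiv0$ be real analytic on $[0,\infty)$. Let $b\in L^\infty(\Omega)$, $\alpha\ge0$ and $\gamma:=4k(T)+2+2\alpha$. Then all data in $\cH^\alpha$ can be driven to zero at time $T$ if $\theta_b(r)\ge cr^\gamma$, and only if $\theta_b(r)\ge c(r/\log(1/r))^\gamma$.
\end{theorem}

\begin{remark}
We add some comments on these results.
\begin{itemize}
\item[(a1)] The exponent comes from a balance of frequencies. A wave of frequency $\Lambda$ survives until time $T$ with amplitude $\Lambda^{-2p}$. A control acting during the last $\Lambda^{-2}$ units of time can produce the amplitude $\Lambda^{-1}\theta_b(1/\Lambda)^{1/2}$. The two agree when $\theta_b(r)=r^{4p-2}$.

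\item[(a2)] The negative results quoted above need an open set that the control does not meet. For instance, the theorem of \cite{HP} is stated for $\omega\ne\Omega$, but its proof uses an open set disjoint from $\overline\omega$. The sets of Corollary \ref{C1} are dense, and show that this hypothesis cannot be dropped.

\item[(a3)] The first term of \eqref{crit} corresponds to \eqref{MOC}. The second comes from the parabolic layer of the adjoint state, which is excluded in \cite{WZZ2} by a time gap or by a weight.

\item[(a4)] Condition \eqref{speed} holds when the sections of $Q$ are $\Omega\cap X_t(\omega_0)$, where $X_t$ is the flow of a bounded Lipschitz vector field and $\omega_T=X_T(\omega_0)$ is a bounded Lipschitz open set. It also holds for every measurable $Q$ that is switched off before time $T$: take for $\omega_T$ a ball away from $\overline\Omega$.

\item[(a5)] In case (P), Theorem \ref{T1}(i) remains true for matrix-valued kernels, because its proof uses only the first part of Proposition \ref{Pflow}.

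\item[(a6)] As in \cite{GI,HP,WZZ2,ZG}, the requirement is $y(T)=0$. We do not claim the memory-type null controllability of \cite{CZZ}, in which the memory must vanish as well.

\item[(a7)] Several ideas are borrowed. The splitting of the flow follows \cite{WZZ1}. The combination of time analyticity with the compactness-uniqueness argument of \cite{BLR} follows \cite{WZZ2}. For kernels depending only on time, the reduction to a reachability problem without memory and the non-degeneracy condition appear in \cite{HP}. Sets that are thick at all scales were used by Alphonse and Koenig \cite{AK} for weakly dissipative equations without memory. The absorption argument of Proposition \ref{Psuff} is in the spirit of Luecking's inequalities for Bergman spaces \cite{Lu}, and testing with Gaussian wave packets is classical.
\end{itemize}
\end{remark}

\subsection{Plan of the paper}

Section 2 decomposes the flow for general kernels. Section 3 relates the density of $b$ to Sobolev estimates for the heat semigroup. The main theorems are proved in Section 4 and illustrated in Section 5. Section 6 records some open questions. The Appendix constructs the function of Theorem \ref{T1}(iii).

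\section{Properties of the flow}

In both cases $\cM(t,s)$ is bounded from $\cH^1$ to $\cH^{-1}$. The energy estimate and Gronwall's lemma therefore give a unique solution of \eqref{sys} in $L^2(0,T;\cH^1)\cap H^1(0,T;\cH^{-1})$. Let $\varPhi(t,s)f:=y(t)$, where
\[
y'(t)+Ly(t)+\int_s^t\cM(t,\rho)y(\rho)\,d\rho=0\quad(t>s),\qquad y(s)=f .
\]
By superposition, the solution of \eqref{sys} satisfies
\begin{equation}\label{duh}
y(T)=\varPhi(T,0)y_0+\int_0^T\varPhi(T,t)b(t)u(t)\,dt .
\end{equation}

The next proposition extends the leading term of the decomposition in \cite{WZZ1} to our kernels.

\begin{proposition}\label{Pflow}
Write $\varPhi(t,s)=e^{(t-s)A}+\varPsi(t,s)$ for $0\le s<t\le T$.
\begin{enumerate}
\item[(i)] The operator $\big((t-s)^{-1}+L\big)^p\varPsi(t,s)$ is bounded on $L^2(\Omega)$, uniformly in $t$ and $s$.
\item[(ii)] The operator $L^p\varPsi(t,s)-\mu(t,s,\cdot)$ is compact on $L^2(\Omega)$.
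\end{enumerate}
\end{proposition}

\begin{proof}
Fix $s$ and put $Y:=\cH^{2p-2}$. In both cases $\cM\in C^2(\triangle;\cL(\cH^2,Y))$. Define
\[
Dg(t):=\int_s^te^{(t-\rho)A}g(\rho)\,d\rho,\qquad Jw(t):=\int_s^t\cM(t,\rho)w(\rho)\,d\rho .
\]

\noindent\emph{Step 1. Two estimates.} Let $g:(s,T]\to Y$ be locally Lipschitz, with
\[
[g]:=\operatorname*{ess\,sup}_t\big(\|g(t)\|_Y+(t-s)\|g'(t)\|_Y\big)<\infty .
\]
We have
\begin{equation}\label{LD}
LDg(t)=g(t)-e^{(t-s)A}g(t)+\int_s^tLe^{(t-\rho)A}\big(g(\rho)-g(t)\big)\,d\rho .
\end{equation}
The integrand is bounded in $Y$ by $[g]\,(t-\rho)^{-1}\log\frac{t-s}{\rho-s}$, whose integral is $[g]\pi^2/6$. Hence
\begin{equation}\label{Dg}
\|Dg(t)\|_{2p}\le C[g].
\end{equation}
Next, let $w\in L^\infty(s,T;\cH^2)$. Then $Jw(s)=0$ and $\|(Jw)'(t)\|_Y\le C\|w(t)\|_2+C\int_s^t\|w\|_2$. Since $LDJw(t)=\int_s^t(1-e^{(t-\rho)A})(Jw)'(\rho)\,d\rho$, we get
\begin{equation}\label{DJ}
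\|DJw(t)\|_{2p}\le C\int_s^t\|w(\rho)\|_2\,d\rho .
\end{equation}

\noindent\emph{Step 2. Proof of (i).} Let $f\in L^2(\Omega)$ and $g_0:=J(e^{(\cdot-s)A}f)$. An integration by parts gives
\begin{equation}\label{g0}
g_0(t)=\cM(t,s)L^{-1}f-\cM(t,t)L^{-1}e^{(t-s)A}f+\int_s^t\partial_\rho\cM(t,\rho)L^{-1}e^{(\rho-s)A}f\,d\rho .
\end{equation}
This formula and its derivative show that $[g_0]\le C\|f\|$. By \eqref{Dg} and \eqref{DJ}, the series
\begin{equation}\label{neu}
w:=-\sum_{j\ge0}(-DJ)^jDg_0
\end{equation}
converges uniformly in $\cH^{2p}$, and $\|w(t)\|_{2p}\le C\|f\|$. Moreover $w=-Dg$, where $g:=g_0+Jw$ and $[g]\le C\|f\|$. By uniqueness, $w(t)=\varPsi(t,s)f$.

In case (P), $\|g(t)\|\le C\|f\|$. In case (L), $\cM$ is bounded on $L^2(\Omega)$, so $\|g(t)\|\le C(t-s)\|f\|$. In both cases $\|w(t)\|\le C(t-s)^p\|f\|$. Together with the bound in $\cH^{2p}$, this proves (i).

\smallskip
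\noindent\emph{Step 3. Proof of (ii).} Let $f_k\rightharpoonup0$ in $L^2(\Omega)$, and let $w_k,g_k$ be the corresponding functions. For each $\rho>s$, they converge weakly to zero in $\cH^{2p}$ and $Y$ respectively. The operators $e^{\tau A}$ and $Le^{\tau A}$ are compact for $\tau>0$. By dominated convergence, the last two terms of \eqref{LD} and the last two terms of \eqref{g0} tend to zero in $Y$. Thus, for each $t>s$,
\begin{equation}\label{modc}
Lw_k(t)+\cM(t,s)L^{-1}f_k+\int_s^t\cM(t,\rho)w_k(\rho)\,d\rho\to0\quad\text{in }Y,
\end{equation}
and these expressions are bounded uniformly in $k$ and $t$.

In case (L), $w_k(\rho)\rightharpoonup0$ in $\cH^4$, hence $w_k(\rho)\to0$ in $\cH^2$. The integral in \eqref{modc} therefore tends to zero. Also,
\[
L(ML^{-1}f_k)-Mf_k=-2\nabla M\cdot\nabla L^{-1}f_k-(\Delta M)L^{-1}f_k\to0\quad\text{in }L^2(\Omega).
\]
So $L^2w_k(t)+M(t,s,\cdot)f_k\to0$, which is (ii).

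In case (P), the operator $\cM-ML=-\nabla M\cdot\nabla$ is compact from $\cH^2$ to $L^2(\Omega)$. Put $d_k(t):=Lw_k(t)-\mu(t,s,\cdot)f_k$. By \eqref{modc} and \eqref{mu},
\[
d_k(t)+\int_s^tM(t,\rho,\cdot)d_k(\rho)\,d\rho\to0\quad\text{in }L^2(\Omega),
\]
boundedly and for each $t>s$. Gronwall's lemma gives $d_k(t)\to0$.
\end{proof}

For $f\in L^2(\Omega)$ and $0\le t<T$, define the adjoint state
\begin{equation}\label{adj}
\varphi_f(t):=\big(L^p\varPhi(T,t)\big)^*f=L^pe^{(T-t)A}f+\psi_f(t),\qquad\psi_f(t):=\big(L^p\varPsi(T,t)\big)^*f .
\end{equation}
Proposition \ref{Pflow}(i) gives
\begin{equation}\label{psi1}
\|\psi_f(T-t)\|\le C\|(t^{-1}+L)^{-p}L^pf\|\le C\|f\| .
\end{equation}
By Proposition \ref{Pflow}(ii) and dominated convergence, $f_k\rightharpoonup0$ implies
\begin{equation}\label{psi2}
\psi_{f_k}(t)-\mu(T,t,\cdot)f_k\to0\quad\text{in }L^2(\Omega)\text{ for each }t<T,\text{ and in }U .
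\end{equation}

Recall Douglas' lemma \cite{Do}: for bounded operators between Hilbert spaces, $\operatorname{Ran}F\subset\operatorname{Ran}G$ if and only if $\|F^*z\|\le C\|G^*z\|$ for all $z$. We apply it to \eqref{duh} with $z=L^pf$, noting that $\varPhi(T,0)$ maps $L^2(\Omega)$ into $\cH^{2p}$. Statements (i) and (ii) of Theorem \ref{T2} are then equivalent, respectively, to
\begin{align}
\|\varphi_f(0)\|&\le C\|b\varphi_f\|_U\qquad(f\in\cH^{2p}),\label{obs0}\\
\|f\|&\le C\|b\varphi_f\|_U\qquad(f\in\cH^{2p}).\label{obs1}
\end{align}

\begin{lemma}\label{Lan}
Assume $(\mathfrak A)$. For each $x\in\overline\Omega$, $\mu(T,\cdot,x)$ is real analytic on $[0,T]$. For each $f\in L^2(\Omega)$, $\varphi_f$ has a representative that is real analytic in $t\in(0,T)$ for a.e. $x$.
\end{lemma}

\begin{proof}
The kernel extends holomorphically to a convex complex neighbourhood of $[0,T]$. In case (P), $\mu=\sum_{j\ge1}(-1)^jM^{*j}$, and $|M^{*j}(t,x)|\le C^j|t|^{j-1}/(j-1)!$ on a smaller such neighbourhood. This proves the first claim.

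For complex $\zeta$ near $1$, repeat the construction \eqref{neu} with $s=0$, replacing $A$ by $\zeta A$ and $\cM(t)$ by $\zeta^2\cM(\zeta t)$. The estimates hold uniformly in $\zeta$, because $\|e^{\zeta tA}\|\le1$ and $\|Le^{\zeta tA}\|\le C/t$. Each term of the series is holomorphic in $\zeta$, hence so is the sum. For real $\zeta$ with $\zeta t\le T$, the sum is $\varPsi(\zeta t,0)f$, by a change of the time variable and uniqueness. So $t\mapsto L^p\varPhi(t,0)$ is real analytic from $(0,T)$ to $\cL(L^2(\Omega))$.

Since $\varPhi(T,t)=\varPhi(T-t,0)$, the map $\varphi_f$ is analytic with values in $L^2(\Omega)$. Its local power series converge absolutely for a.e. $x$. Countably many of them define the required representative.
\end{proof}

\section{The heat semigroup observed at all scales}

In this section $b\in L^\infty(\Omega)$ and $\sigma\ge1$. For $0<\tau\le T$ we put
\[
G_\sigma(\tau;z):=\int_0^\tau t^{\sigma-1}\|e^{tA}z\|^2dt .
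\]
Since $\int_0^\tau t^{\sigma-1}e^{-2t\eta}dt\asymp(\tau^{-1}+\eta)^{-\sigma}$ uniformly in $\tau,\eta>0$, we have
\begin{equation}\label{G}
G_\sigma(\tau;z)\asymp\|(\tau^{-1}+L)^{-\sigma/2}z\|^2,\qquad G_\sigma(T;z)\asymp\|z\|_{-\sigma}^2 .
\end{equation}
We shall also use the Gaussian bounds for the Dirichlet heat kernel $P_t$ (see \cite{Da} or \cite[Chapter 6]{Ou}): for each $j\ge0$,
\begin{equation}\label{gauss}
|\partial_t^jP_t(x,y)|\le C_j\,t^{-j-n/2}e^{-c_j|x-y|^2/t},\qquad t>0,\ x,y\in\Omega .
\end{equation}

\begin{lemma}\label{Lsamp}
If $r$ is small and $\theta_b(r)>0$, then for all $v\in\bigcap_m\cH^m$,
\[
\|v\|^2\le C\theta_b(r)^{-1}\|bv\|^2+C\sum_{j=0}^nr^{4j+2}\|v\|_{2j+1}^2 ,
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Tile $\R^n$ by cubes $I$ of side $2r$. If the concentric cube $3I$ lies in $\Omega$, then $\int_Ib^2\ge\theta_b(r)r^n$. Hence
\[
\int_Iv^2\le Cr^n\inf_Iv^2+Cr^{n+2}\sup_I|\nabla v|^2\le C\theta_b(r)^{-1}\int_I|bv|^2+Cr^{n+2}\sup_I|\nabla v|^2 .
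\]
Interior elliptic regularity, the Sobolev embedding and scaling give
\[
r^n\sup_I|\nabla v|^2\le C\sum_{j=0}^nr^{4j}\int_{3I}|\nabla\Delta^jv|^2 .
\]
We sum over these cubes and use $\|\nabla\Delta^jv\|=\|v\|_{2j+1}$. The rest of $\Omega$ lies within distance $6\sqrt n\,r$ of $\partial\Omega$. By Hardy's inequality, it contributes at most $Cr^2\|v\|_1^2$.
\end{proof}

\begin{proposition}\label{Psuff}
Suppose that $\theta_b(r)\ge cr^{2\sigma-2}$. Then there is $C>0$ such that
\[
G_\sigma(\tau;z)\le C\int_0^\tau\|be^{tA}z\|^2dt\qquad\text{for all }\tau\in(0,T],\ z\in\cH^{-\sigma}.
\]
\end{proposition}

\begin{proof}
Let $\varepsilon\in(0,1)$ be small. Apply Lemma \ref{Lsamp} to $v=e^{tA}z$ with $r=\varepsilon\sqrt t$. Since $t^{2j+1}\|e^{tA}z\|_{2j+1}^2\le C\|e^{tA/2}z\|^2$, we obtain
\[
t^{\sigma-1}\|e^{tA}z\|^2\le C\varepsilon^{2-2\sigma}\|be^{tA}z\|^2+C\varepsilon^2t^{\sigma-1}\|e^{tA/2}z\|^2 .
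\]
Integrate over $(0,\tau)$. The last term gives at most $C\varepsilon^22^\sigma G_\sigma(\tau;z)$. This quantity is finite by \eqref{G}, and it is absorbed when $\varepsilon$ is small.
\end{proof}

The converse needs only a relaxed inequality.

\begin{proposition}\label{Pnec}
Suppose that
\begin{equation}\label{relax}
\|z\|_{-\sigma}^2\le C\int_0^T\|be^{tA}z\|^2dt+C\|e^{TA/2}z\|^2\qquad(z\in L^2(\Omega)).
\end{equation}
Then $\theta_b(r)\ge c(r/\log(1/r))^{2\sigma-2}$. If $b^2$ is doubling, then $\theta_b(r)\ge cr^{2\sigma-2}$.
\end{proposition}

\begin{proof}
Inequality \eqref{relax} extends to complex $z$. Let $B:=B(x_0,r)\subset\Omega$ with $r$ small. All constants below are independent of $B$.

\smallskip
\noindent\emph{Step 1. The general case.} Put
\[
\ell:=24(n+2\sigma)\log(1/r),\qquad\Lambda:=\ell/r,\qquad h:=r/\sqrt\ell,\qquad\delta:=e^{-\ell/24}=r^{n+2\sigma}.
\]
For $a\in B(x_0,r/2)$, let $v_a$ be the solution of the heat equation on $\R^n$ with initial value $\exp(i\Lambda x_1-|x-a|^2/(2h^2))$. Let $z_a:=v_a(0)|_\Omega$. An explicit computation gives
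\begin{equation}\label{beam}
|v_a(t,x)|=\Big(1+\frac{2t}{h^2}\Big)^{-n/2}\exp\Big(-\frac{|x-a|^2+2h^2\Lambda^2t}{2(h^2+2t)}\Big).
\end{equation}
Note that $h^2\Lambda^2=r^2/h^2=\ell$. For $t\ge h^2$ we get $|v_a|\le e^{-\ell/3}$. For $t\le h^2$ we get $|v_a|\le\exp(-|x-a|^2/(6h^2)-\Lambda^2t/3)$. Thus $|v_a(t,x)|\le\delta$ whenever $t\ge h^2$ or $x\notin B$. This includes $x\in\partial\Omega$, so the maximum principle yields $|e^{tA}z_a-v_a(t)|\le\delta$ in $\Omega$. Consequently,
\[
\int_0^T\|be^{tA}z_a\|^2dt+\|e^{TA/2}z_a\|^2\le C\Lambda^{-2}\int_Bb^2e^{-|x-a|^2/(3h^2)}dx+C\delta^2 .
\]
On the other hand, \eqref{beam} gives $|v_a(\Lambda^{-2},x)|\ge3^{-n/2}e^{-3/2}$ on $B(a,h)\subset B$. Hence
\[
\|z_a\|_{-\sigma}^2\ge c\Lambda^{-2\sigma}\|e^{\Lambda^{-2}A}z_a\|^2\ge c\Lambda^{-2\sigma}h^n .
\]
Since $\delta^2=o(\Lambda^{-2\sigma}h^n)$, inequality \eqref{relax} implies
\[
\int_Bb^2e^{-|x-a|^2/(3h^2)}dx\ge c\Lambda^{2-2\sigma}h^n .
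\]
Integrating over $a\in B(x_0,r/2)$, we obtain $\int_Bb^2\ge c\,r^n\Lambda^{2-2\sigma}$. This is the first claim.

\smallskip
\noindent\emph{Step 2. The doubling case.} Fix $0\ne\phi\in C_c^\infty(B(0,1))$ and an integer $N$ with $2N\ge\sigma+1$ and $2^N>C_b$. Let $\phi_r:=\phi((\cdot-x_0)/r)$ and $z:=L^N\phi_r$. By Jensen's inequality,
\[
\|z\|_{-\sigma}^2=\|\phi_r\|_{2N-\sigma}^2\ge\|\phi_r\|^2\big(\|\phi_r\|_1^2/\|\phi_r\|^2\big)^{2N-\sigma}=c\,r^{n-4N+2\sigma}.
\]
We use \eqref{gauss} with $j=0$ when $t\le r^2$, and with $j=N$ when $t\ge r^2$. This gives
\[
|e^{tA}z(x)|\le Cr^n(t+r^2)^{-N-n/2}e^{-c|x-x_0|^2/(t+r^2)} .
\]
Therefore $\|e^{TA/2}z\|^2\le Cr^{2n}=o(r^{n-4N+2\sigma})$, and
\[
\int_0^T\|be^{tA}z\|^2dt\le Cr^{2-4N}\int_\Omega b^2\Big(1+\frac{|x-x_0|}r\Big)^{-N}dx\le Cr^{2-4N}\int_Bb^2 .
\]
The last step sums over dyadic annuli and uses $2^N>C_b$. Now \eqref{relax} yields $\int_Bb^2\ge cr^{n+2\sigma-2}$.
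\end{proof}

The following result, proved in the Appendix, shows that the logarithm cannot be removed.

\begin{proposition}\label{Plog}
Let $\sigma\ge2$. There are $b\in L^\infty(\Omega)$ and $r_j\to0$ such that $\theta_b(r_j)\le C(r_j/\log(1/r_j))^{2\sigma-2}$ and
\[
\|z\|_{-\sigma}^2\le C\int_0^T\|be^{tA}z\|^2dt\qquad(z\in L^2(\Omega)).
\]
\end{proposition}

\section{Analysis of the controlled system}

\subsection{Consequences of the criterion}

Let $f\in\cH^{2p}$. For a.e. $x$, the function $t\mapsto e^{tA}f(x)$ belongs to $H^p(0,T)$. Since $p\le2$, Taylor's formula reads
\begin{equation}\label{taylor}
f(x)=\sum_{j=0}^{p-1}\rho^j(L^je^{\rho A}f)(x)+\int_0^\rho t^{p-1}(L^pe^{tA}f)(x)\,dt,\qquad0<\rho\le T .
\end{equation}
Taking $\rho=T$, we find that for every $\beta\in L^\infty(\Omega)$,
\begin{equation}\label{layer}
\|\beta f\|^2\le C\int_0^T\|\beta L^pe^{tA}f\|^2dt+C\|e^{TA/2}L^pf\|^2 .
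\end{equation}
With $z=L^pf$, this proves the next lemma.

\begin{lemma}\label{Lrel}
If $b$ is independent of $t$ and satisfies \eqref{crit}, then it satisfies \eqref{relax} with $\sigma=2p$.
\end{lemma}

The following uniqueness result is what allows general kernels. It uses no analyticity. It exploits the gap between the exponent $4p-1$ that it requires and the exponent $4p-2$ that Proposition \ref{Pnec} provides.

\begin{proposition}\label{Puc}
Let $\beta\in L^\infty(\Omega)$ satisfy \eqref{crit} in place of $b$. If $f\in L^2(\Omega)$ and $\beta\varphi_f=0$ a.e. in $(0,T)\times\Omega$, then $f=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lrel} and Proposition \ref{Pnec},
\[
\theta_\beta(r)\ge c(r/\log(1/r))^{4p-2}\ge c\,r^{4p-1}.
\]
So Proposition \ref{Psuff} applies with $\sigma=2p+\frac12$. Put $z:=L^pf\in\cH^{-2p}$ and write $G_\sigma(\tau)$ for $G_\sigma(\tau;z)$. By hypothesis, $\beta e^{tA}z=-\beta\psi_f(T-t)$. From \eqref{psi1} and \eqref{G} we get, for all $\tau\in(0,T]$,
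\[
G_{2p+1/2}(\tau)\le C\int_0^\tau\|\psi_f(T-t)\|^2dt\le C\tau\,G_{2p}(\tau).
\]
Now $t^{-1/2}=\tau^{-1/2}+\frac12\int_t^\tau\rho^{-3/2}d\rho$. By Fubini's theorem and the monotonicity of $G_{2p}$,
\[
G_{2p}(\tau)=\tau^{-1/2}G_{2p+1/2}(\tau)+\frac12\int_0^\tau\rho^{-3/2}G_{2p+1/2}(\rho)\,d\rho\le C\tau^{1/2}G_{2p}(\tau).
\]
Since $G_{2p}(\tau)$ is finite, it vanishes for small $\tau$. Hence $z=0$.
\end{proof}

\begin{lemma}\label{Lseq}
If \eqref{crit} fails, there are $f_k\in\cH^{2p}$ with $\|f_k\|=1$ and $f_k\rightharpoonup0$ such that both terms on the right of \eqref{crit} tend to zero.
\end{lemma}

\begin{proof}
If $b=0$, take the normalized eigenfunctions of $L$. Otherwise, take a normalized sequence along which both terms tend to zero, and let $f$ be a weak limit of a subsequence. Then $b(t)L^pe^{(T-t)A}f=0$ a.e. So, for some $t<T$, the function $L^pe^{(T-t)A}f$ vanishes on a set of positive measure. It is real analytic in $\Omega$, hence identically zero. Therefore $f=0$.
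\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (ii) implies (i).

\smallskip
\noindent\emph{Step 1. (i) implies (iii).} Suppose that \eqref{crit} fails, and take $f_k$ from Lemma \ref{Lseq}. By \eqref{adj} and \eqref{psi2},
\[
\|b\varphi_{f_k}\|_U\le\|bL^pe^{(T-\cdot)A}f_k\|_U+C\Big(\int_\Omega\cT_bf_k^2\Big)^{1/2}+o(1)\to0 .
\]
On the other hand, $\varphi_{f_k}(0)=\mu(T,0,\cdot)f_k+o(1)$ stays away from zero, since $T$ is non-degenerate. This contradicts \eqref{obs0}.

\smallskip
\noindent\emph{Step 2. (iii) implies (ii).} Suppose that \eqref{crit} holds and \eqref{obs1} fails. There are $f_k\in\cH^{2p}$ with
\[
\|f_k\|=1,\qquad f_k\rightharpoonup f,\qquad\|b\varphi_{f_k}\|_U\to0 .
\]
Passing to the weak limit on $(0,T-\delta)$ for each $\delta>0$, we get $b\varphi_f=0$ a.e.

We claim that $f=0$. If $b$ is independent of $t$, this is Proposition \ref{Puc}. Under $(\mathfrak A)$, let $\beta$ be the characteristic function of $\{x:\cT_b(x)>0\}$. Since $|b|\le C\beta$ a.e., the function $\beta$ satisfies \eqref{crit}. Lemma \ref{Lan} gives $\beta\varphi_f=0$ a.e., and Proposition \ref{Puc} again gives $f=0$.

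Thus $f_k\rightharpoonup0$, and $L^pe^{(T-t)A}f_k\to0$ uniformly for $t\le T-\delta$. On $(T-\delta,T)$, \eqref{adj} and \eqref{psi1} give
\[
\int_{T-\delta}^T\|bL^pe^{(T-t)A}f_k\|^2dt\le2\|b\varphi_{f_k}\|_U^2+C\delta .
\]
As $\delta$ is arbitrary, the second term of \eqref{crit} tends to zero. It remains to show that the first term does too, which will contradict $\|f_k\|=1$.

If $b$ is independent of $t$, this follows from \eqref{layer}. Non-degeneracy has not been used in this case.

Under $(\mathfrak A)$, we now know that $b\psi_{f_k}\to0$ in $U$. By \eqref{psi2}, $b\,\mu(T,\cdot,\cdot)f_k\to0$ in $U$. Let
\[
\nu_\varepsilon(x):=|\{t\in[0,T]:|\mu(T,t,x)|\le\varepsilon\}| .
\]
For each $x\in\overline\Omega$, the function $\mu(T,\cdot,x)$ is analytic and is nonzero at $t=0$. So $\nu_\varepsilon(x)\downarrow0$ as $\varepsilon\downarrow0$. Each $\nu_\varepsilon$ is upper semicontinuous on $\overline\Omega$, so the convergence is uniform by Dini's theorem. Finally,
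\[
\int_\Omega\cT_bf_k^2\le\varepsilon^{-2}\|b\,\mu(T,\cdot,\cdot)f_k\|_U^2+\|b\|_\infty^2\sup_{\overline\Omega}\nu_\varepsilon .
\]
We let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\sigma=2p$, so that $2\sigma-2=\gamma$.

(i) Proposition \ref{Psuff} and \eqref{G} give $\|z\|_{-2p}^2\le C\int_0^T\|be^{tA}z\|^2dt$. With $z=L^pf$, this implies \eqref{crit}. The last assertion of Theorem \ref{T2} applies.

(ii) Theorem \ref{T2} gives \eqref{crit}. We conclude by Lemma \ref{Lrel} and Proposition \ref{Pnec}.

(iii) The function $b$ of Proposition \ref{Plog} satisfies \eqref{crit} for one time. It then satisfies \eqref{relax}, and \eqref{crit}, for every time $T'>0$. Indeed, if \eqref{crit} failed for $T'$, the sequence of Lemma \ref{Lseq} would satisfy $\int_0^{T'}\|bL^pe^{tA}f_k\|^2dt\to0$. By weak convergence the same would hold on any bounded interval, contradicting Proposition \ref{Plog}. We conclude as in (i).
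\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2}, we must show that \eqref{crit} is equivalent to \eqref{MOC2}. Here $\cT_b(x)=|\{t:(t,x)\in Q\}|$.

\smallskip
\noindent\emph{Step 1. Necessity.} Suppose that \eqref{crit} holds and \eqref{MOC2} fails, and let $\varepsilon>0$. Since $|\partial\omega_T|=0$, there is a compact set $F\subset\Omega\setminus\overline{\omega_T}$ of positive measure on which $\cT_b\le\varepsilon$. Choose an open set $F'$ with $F\subset F'\Subset\Omega\setminus\overline{\omega_T}$.

By \eqref{speed}, if $(t,x)\in Q$ and $T-t$ is small, then $x$ stays at a positive distance from $F'$. By \eqref{gauss}, the operator $f\mapsto\chi_QL^pe^{(T-\cdot)A}f$ from $L^2(F')$ to $U$ has a bounded kernel. It is therefore compact, and \eqref{crit} extends from $C_c^\infty(F')$ to $L^2(F')$. Testing with an orthonormal sequence in $L^2(F)$ gives $1\le C\varepsilon$. This is false for small $\varepsilon$.

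\smallskip
\noindent\emph{Step 2. Sufficiency.} Suppose that \eqref{MOC2} holds and \eqref{crit} fails. Take $f_k$ from Lemma \ref{Lseq}. By \eqref{MOC2}, $f_k\to0$ in $L^2(\Omega\setminus\omega_T)$.

For $x\in W:=\Omega\cap\omega_T$, apply \eqref{taylor} with
\[
\rho=\rho(x):=\min\{T,\dist(x,\partial\omega_T)/V\}.
\]
For $0<t<\rho(x)$, \eqref{speed} gives $(T-t,x)\in Q$. So the integral term of \eqref{taylor} tends to zero in $L^2(W)$. The remaining terms are $R_jf_k$, where $R_jf(x):=\rho(x)^j(L^je^{\rho(x)A}f)(x)$. We show that $R_j:L^2(\Omega)\to L^2(W)$ is compact.

By \eqref{gauss}, the kernel of $R_j$ is bounded by $C\rho(x)^{-n/2}e^{-c|x-y|^2/\rho(x)}$. It is thus bounded on $\{\rho\ge\delta\}$ for each $\delta>0$. For large $i$, let $S_i:=\{x\in W:2^{-i-1}\le\rho(x)<2^{-i}\}$. Since $\partial\omega_T$ is Lipschitz,
\[
|S_i\cap B(y,R)|\le C2^{-i}R^{n-1}\qquad\text{for all }y\text{ and }R>0 .
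\]
The integral of the kernel bound in $y$ is at most $C$, and its integral over $x\in S_i$ is at most $C2^{-i/2}$. Schur's test gives $\|\chi_{S_i}R_j\|^2\le C2^{-i/2}$. So $R_j$ is a norm limit of Hilbert--Schmidt operators.

It follows that $f_k\to0$ in $L^2(W)$ as well, which contradicts $\|f_k\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $\varPhi(t):=\varPhi(t,0)$, $k:=k(T)$ and $\sigma:=\alpha+2k+2$. We use two facts from \cite[Proposition 4.8 and Theorem 3.1]{WZZ1}. First, there is a continuous scalar kernel $K_M$ such that
\[
\varPhi(t)=\varPhi(t)^*=e^{tA}+\int_0^tK_M(t,\tau)e^{\tau A}d\tau .
\]
Second, on the eigenspace of $L$ with eigenvalue $\eta$, the operator $\varPhi(T)$ is multiplication by $h_k(T)\eta^{-k-1}+O(\eta^{-k-2})$ as $\eta\to\infty$.

The Volterra operator $I+K_M$ is an isomorphism of $U$, and it commutes with multiplication by $b$. Hence $\|b\varPhi(\cdot)z\|_U\asymp\|be^{\cdot A}z\|_U$. By Douglas' lemma, all data in $\cH^\alpha$ can be driven to zero at time $T$ if and only if
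\[
\|\varPhi(T)z\|_{-\alpha}\le C\|be^{\cdot A}z\|_U\qquad(z\in L^2(\Omega)).
\]
The second fact gives
\[
c\|\varPhi(T)z\|_{-\alpha}\le\|z\|_{-\sigma}\le C\|\varPhi(T)z\|_{-\alpha}+C\|e^{TA/2}z\| ,
\]
where the last term accounts for finitely many low modes. Since $2\sigma-2=\gamma$, Propositions \ref{Psuff} and \ref{Pnec} complete the proof.
\end{proof}

\section{Examples}

We first construct open sets with a prescribed density.

\begin{proposition}\label{Pset}
For all $\kappa,\varepsilon>0$ there is an open set $\omega\subset\Omega$ with $|\omega|<\varepsilon$ and $\theta_{\chi_\omega}(r)\asymp r^\kappa$ as $r\to0$.
\end{proposition}

\begin{proof}
For a large integer $j_0$, let
\[
\omega:=\Omega\cap\bigcup_{j\ge j_0}\ \bigcup_{q\in2^{-j}\mathbb Z^n}B\big(q,2^{-j(1+\kappa/n)}\big).
\]
Then $|\omega|\le C2^{-j_0\kappa}<\varepsilon$. Every small ball of radius $r$ contains one of these balls with $2^{-j}\asymp r$. This gives the lower bound.

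For the upper bound, choose $x_*\in\Omega$ whose first coordinate is $2^{-j_1}m/3$, where $m$ is an integer not divisible by $3$. For $j\ge j_1$, this point is at distance at least $2^{-j}/3$ from $2^{-j}\mathbb Z^n$. Take $j_0\ge j_1$ with $2^{-j_0\kappa/n}\le1/6$. Then $B(x_*,r)$ meets generation $j$ only if $2^{-j}\le6r$, and in that case it meets it in measure at most $Cr^n2^{-j\kappa}$. Summing over $j$ gives $|\omega\cap B(x_*,r)|\le Cr^{n+\kappa}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For (i), combine Proposition \ref{Pset}, with $\kappa=2$, and Theorem \ref{T1}(i).

For (ii), suppose first that at each point of $\overline\Omega$ some derivative of order at most $2p-1$ is nonzero. By compactness, the Taylor polynomial of $b$ of degree $2p-1$ at $x$ has a coefficient bounded below, uniformly in $x$. Its mean square on $B(x,r)$ is at least $cr^{4p-2}$, and the remainder is $O(r^{2p})$. Hence $\theta_b(r)\ge cr^{4p-2}$, and Theorem \ref{T1}(i) applies.

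Suppose instead that all these derivatives vanish at some $x_0\in\overline\Omega$. The domain contains a ball of radius $r$ within distance $Cr$ of $x_0$, so $\theta_b(r)\le Cr^{4p}$. Theorem \ref{T1}(ii) then excludes null controllability.
\end{proof}

\begin{remark}
Here are four consequences of the main theorems. In the first three, $T$ is non-degenerate.
\begin{itemize}
\item[(R1)] The sets of Proposition \ref{Pset} give null controllability exactly when $\kappa\le6$ in case (L), and exactly when $\kappa\le2$ in case (P).

\item[(R2)] The weight $b=\dist(\cdot,\partial\Omega)^a$, with $a\ge0$, gives null controllability exactly when $a\le3$ in case (L), and exactly when $a\le1$ in case (P).

\item[(R3)] Assume $(\mathfrak A)$. Let $\Omega=(0,1)$, $0<\delta<1/2$ and $T=1-\delta$. Consider the regions
\[
Q_+:=\{|x-t|<\delta\},\qquad Q_-:=\{|x-(T-t)|<\delta\}.
\]
They visit each point for the same length of time, and both violate \eqref{MOC} near $x=1$. By Theorem \ref{T3}, the system is null controllable from $Q_+$ and is not null controllable from $Q_-$. The direction in which the region travels therefore matters.

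\item[(R4)] In case (L), let $M=\cos(t-s)$. Then $h_1(t)=-\cos t$ and $h_2(t)=\frac12(t\cos t-3\sin t)$. So $k(T)=2$ at the zeros of the cosine, and $k(T)=1$ elsewhere. Take $\omega$ from Proposition \ref{Pset} with $6<\kappa\le10$. By Theorem \ref{T4}, the system is null controllable from $\omega$ exactly at the times $\pi/2,3\pi/2,5\pi/2,\dots$
\end{itemize}
\end{remark}

\section{Conclusions and further comments}

The stationary singularities created by the memory can be removed in two ways. The control may visit them for a positive time, or it may cancel them just before the final time, working at all spatial scales. Inequality \eqref{crit} combines the two. The second way needs neither motion of the actuator nor analyticity of the kernel. The following questions are not settled here.
\begin{itemize}
\item \emph{The logarithmic window.} For fixed $b$ with density between $(r/\log(1/r))^\gamma$ and $r^\gamma$, inequality \eqref{crit} is still an exact criterion. We have a geometric form of it only when $b^2$ is doubling.
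\item \emph{Moving regions and non-analytic kernels.} Condition \eqref{crit} remains necessary at non-degenerate times. Our proof of its sufficiency uses $(\mathfrak A)$.
\item \emph{Anisotropic memory.} For matrix-valued kernels we have proved sufficiency only. The function $\mu$ should then become a pseudo-differential operator of order zero.
\end{itemize}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{Plog}]
\emph{Step 1. A local estimate.} Let $D:=B(0,2)\setminus\overline{B(0,1)}$. By \cite{FZ}, there is $C_0\ge1$ such that every solution $w$ of the Dirichlet heat equation in $B(0,2)$ satisfies
\[
\|w(\tau)\|_{L^2(B(0,2))}^2\le Ce^{C_0/\tau}\int_0^\tau\!\!\int_Dw^2,\qquad0<\tau\le1 .
\]
Let $v$ solve the heat equation in $(0,\tau)\times B(0,2)$, with no boundary condition. Take $\chi\in C_c^\infty(B(0,2))$ equal to $1$ near $\overline{B(0,1)}$. Write $\chi v=w+\tilde w$, where $w$ is as above, and $\tilde w$ has zero initial value and source $v\Delta\chi-2\dv(v\nabla\chi)$. The energy estimate gives $\sup_t\|\tilde w(t)\|_{L^2(B(0,2))}^2\le C\int_0^\tau\int_Dv^2$. Therefore
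\begin{equation}\label{LO}
\int_{B(0,1)}v(\tau)^2\le Ce^{C_0/\tau}\int_0^\tau\!\!\int_Dv^2 .
\end{equation}

\noindent\emph{Step 2. The weight.} Choose disjoint balls $B(x_j,2r_j)\subset\Omega$, $j\ge1$, and put
\[
\ell_j:=\log(1/r_j),\qquad\varepsilon_j:=r_j/\ell_j,\qquad B_j:=B(x_j,r_j),\qquad D_j:=B(x_j,2r_j)\setminus\overline{B_j}.
\]
We require $\ell_1\ge C_0$, $2r_1^2\le T$ and $r_{j+1}\le\varepsilon_j^{2\sigma}$. Let $b^2:=\varepsilon_j^{2\sigma-2}$ on $B_j$, and $b:=1$ elsewhere. Then $\theta_b(r_j)\le C\varepsilon_j^{2\sigma-2}$.

Let $z\in L^2(\Omega)$, $v(t):=e^{tA}z$ and $\mathcal O:=\int_0^T\|bv\|^2dt$. Rescale \eqref{LO}, apply it on $(t-\tau,t)$, and integrate in $t$. This yields
\begin{equation}\label{LO2}
\int_\tau^T\!\!\int_{B_j}v^2\le Ce^{C_0r_j^2/\tau}\int_0^T\!\!\int_{D_j}|bv|^2,\qquad0<\tau\le r_j^2 .
\end{equation}

\noindent\emph{Step 3. Low frequencies.} Put $t_j:=C_0r_j^2/\ell_j\le r_j^2$. We estimate $\int_{t_j}^{2t_j}\|v\|^2dt$ in three parts:
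\begin{itemize}
\item on $B_j$, we use \eqref{LO2} with $\tau=t_j$, which gives the factor $r_j^{-1}$;
\item on $B_i$ with $i>j$, we use \eqref{LO2} with $\tau=r_i^2\le t_j$;
\item on the rest of $\Omega$, we use $b^2\ge r_j$.
\end{itemize}
Since $\|v(t)\|$ decreases, we obtain $t_j\|v(2t_j)\|^2\le Cr_j^{-1}\mathcal O$. Let $\Pi_j$ be the spectral projection of $L$ onto the eigenvalues not exceeding $\lambda_j:=\ell_j/(8t_j)=(8C_0\varepsilon_j^2)^{-1}$. Then
\begin{equation}\label{low}
\|\Pi_jz\|^2\le e^{4t_j\lambda_j}\|v(2t_j)\|^2\le C\ell_jr_j^{-7/2}\mathcal O .
\end{equation}

\noindent\emph{Step 4. Summation.} Let $K\ge1$. The intervals $I_j:=(K\varepsilon_j^2,r_j^2)$, some of which may be empty, are disjoint. For $t\in I_j$,
\[
\|v(t)\|^2\le\|\Pi_jz\|^2+e^{-\lambda_jt}\|v(t/2)\|^2\le\|\Pi_jz\|^2+e^{-K/(8C_0)}\|v(t/2)\|^2 .
\]
Since $\sigma\ge2$, the series $\sum_j\ell_jr_j^{2\sigma-7/2}$ converges. So \eqref{low} gives
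\[
\sum_j\int_{I_j}t^{\sigma-1}\|v(t)\|^2dt\le C\mathcal O+2^\sigma e^{-K/(8C_0)}G_\sigma(T;z).
\]
It remains to bound the integral of $t^{\sigma-1}v^2$ outside $\bigcup_jI_j\times B_j$. If $x\notin\bigcup_jB_j$, or if $x\in B_j$ and $t\le K\varepsilon_j^2$, then $t^{\sigma-1}\le C_Kb(x)^2$. On $(r_j^2,T)\times B_j$ we use \eqref{LO2} with $\tau=r_j^2$, and we sum over the disjoint sets $D_j$. Altogether,
\[
G_\sigma(T;z)\le C_K\mathcal O+2^\sigma e^{-K/(8C_0)}G_\sigma(T;z).
\]
For large $K$ the last term is absorbed, and \eqref{G} completes the proof.
\end{proof}

\end{document}
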